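\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bc}{\operatorname{Bc}}
\newcommand{\bc}{\operatorname{bc}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\C}{\mathbb C}
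\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\oo}{\mathfrak o}
\newcommand{\p}{\mathfrak p}
\newcommand{\x}{\mathbf x}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Drinfeld's question over finite and local fields]{Drinfeld's question on the Weil representation over all finite and non-archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an \'etale cubic algebra over $F$, and let $\pi_A$ be the restriction to $\GL_2(A)$ of the Weil representation of $\GSp_8(F)$. For finite fields of odd order, C.-H.~Wang decomposed $\pi_A$ in terms of base change, in answer to a question of Drinfeld. We determine $\pi_A$ for every finite field and every non-archimedean local field, with no condition on the characteristic or on $A$. In the local case we describe $\pi_A$ up to isomorphism, give its Plancherel decomposition, and compute the multiplicity of each irreducible quotient.
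\end{abstract}
\maketitle

\section*{Introduction}

Let $F$ be a finite field or a non-archimedean local field, and $A$ an \'etale $F$-algebra of degree $3$. Galois descent of $F^2\otimes F^2\otimes F^2$ gives a homomorphism $\GL_2(A)\to\GSp_8(F)$. Pulling back the Weil representation of the similitude group, one gets a representation $\pi_A$ of $\GL_2(A)$. Its formulas, recalled in Section \ref{s2}, make sense in characteristic $2$ as well.

Drinfeld asked for the irreducible quotients of $\pi_A$ when $A=F^3$. Wang \cite{W1} posed the question for all $A$, and solved it when $F$ is finite of odd order: up to a few extra terms, $\pi_A$ is the sum of the base changes $\Bc_{A/F}(\sigma)$ of the irreducible representations $\sigma$ of $\GL_2(F)$. Here we solve it for all the fields above. In particular $A$ may be a non-Galois or wildly ramified cubic extension of a local field.

Suppose first that $F$ is local. Then $\Bc_{A/F}$ is defined by restricting Langlands parameters to each field factor of $A$. The set $X$ of infinite-dimensional irreducible smooth representations of $\GL_2(F)$ is in bijection with the Bernstein variety, so we may speak of regular functions on $X$. For $\sigma\in X$ let $\cW_A(\sigma)$ be the Whittaker model of the standard module of $\Bc_{A/F}(\sigma)$; this module is $\Bc_{A/F}(\sigma)$ itself whenever the latter is generic. Let $\cP_A$ be the space of functions $W:X\times\GL_2(A)\to\C$ such that
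\begin{itemize}
\item[(i)] $W$ is right invariant under an open subgroup of $\GL_2(A)$;
\item[(ii)] $W(\cdot,g)$ is regular on $X$ for each $g$;
\item[(iii)] $W(\sigma,\cdot)\in\cW_A(\sigma)$ for each $\sigma$.
\end{itemize}
With its action by right translation, $\cP_A$ takes the place of Wang's direct sum.

\begin{theorem*}[1]
Let $F$ be a non-archimedean local field. Then $\pi_A\simeq\cP_A$. The unitary completion of $\pi_A$ is
$$\int^{\oplus}\Bc_{A/F}(\sigma)\,d\sigma ,$$
where $\sigma$ runs over the tempered dual of $\GL_2(F)$ and $d\sigma$ is in the class of the Plancherel measure.
\end{theorem*}

For $\sigma\in\Irr(\GL_2(F))$ put $\ell(\sigma)=1$, with two exceptions when $A$ is a field. In that case put $\ell(\sigma)=0$ if $\sigma$ is one-dimensional, and $\ell(\sigma)=2$ if $\sigma$ is a principal series $\pi_{\chi_1,\chi_2}$ with $\chi_1\ne\chi_2$ and $\chi_1\circ\N_{A/F}=\chi_2\circ\N_{A/F}$.

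\begin{theorem*}[2]
Let $F$ be a non-archimedean local field. For every $\Pi\in\Irr(\GL_2(A))$,
$$\dim\Hom_{\GL_2(A)}(\pi_A,\Pi)=\sum_{\sigma\in\Irr(\GL_2(F)),\ \Bc_{A/F}(\sigma)\simeq\Pi}\ell(\sigma).$$
\end{theorem*}

So a generic $\Pi$ is a quotient of $\pi_A$ exactly when it is a base change. If $A$ is a cyclic cubic field, a base change has multiplicity $3$ in the discrete series, $9$ in the irreducible principal series, and $6$ if it is one-dimensional. If $A$ is a non-Galois cubic field, no one-dimensional representation is a quotient of $\pi_A$, although the trivial one is a base change.

For finite $F$, let $\Bc_{A/F}$ be Shintani's base change to each factor of $A$. Write $\chi\cdot\Pi$ for the twist of $\Pi$ by $\chi\circ\N_{A/F}\circ\det$.

\begin{theorem*}[3]
Let $F$ be a finite field of any characteristic. Then
$$\pi_A\simeq\bigoplus_{\sigma\in\Irr(\GL_2(F))}\Bc_{A/F}(\sigma)\ \oplus\bigoplus_{A=F\times E}\ \bigoplus_{\chi\in\Irr(F^\times)}\chi\cdot\big(\St_{\GL_2(F)}\otimes1_{\GL_2(E)}\big),$$
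where the second sum runs over the three, one or zero ways of splitting a factor $F$ off $A$.
\end{theorem*}

In odd characteristic, Theorem (3) consists of the three main theorems of \cite{W1}; our proof is different. Over local fields, the cases where $A$ is not a field belong to the theta correspondence for quaternary quadratic forms. They go back to Shimizu \cite{Sh} and Cognet \cite{Co}, and Hanzer and Savin \cite{HS} prove multiplicity one and classify the quotients for $\SL_2(F)^3$ over $p$-adic fields. Wang's thesis \cite{W2}, which we know only from its summary, also answers the question in a number of local cases. For cubic extensions of number fields, Mao and Rallis \cite{MR} compared the Kuznetsov formula with a relative trace formula built from the theta series of $\Sp_8$, and used it to characterize the image of global base change. For cyclic $A/F$, the existence of $\SL_2(A)$-invariant functionals amounts to a Fourier transform identity of Kazhdan \cite{Ka}, reproved in \cite{EKP}. To our knowledge, the structure of $\pi_A$, its spectrum and the full list of multiplicities had not been determined when $A$ is a local field.

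The proof starts from the orbital integrals of Mao and Rallis, whose matching we establish in every characteristic. It identifies the Whittaker coinvariants of $\pi_A$ with those of the Gelfand--Graev representation of $\GL_2(F)$. The main step is that this identification respects the whole Bernstein centre. That step is global, and it uses the existence of global cubic base change. Kirillov theory then gives the generic part of $\pi_A$. The non-generic part is found by comparing lattices in a family of principal series. Whittaker functions with values in the Bernstein centre appear in \cite{BH1,He}; the analogue of $\pi_A\simeq\cP_A$ for the Gelfand--Graev representation is Delorme's Paley--Wiener theorem \cite{D1}; and the principle that multiplicities are lengths of fibres of base change is due to Prasad \cite{Pr}, for Galois pairs.

Section \ref{s1} collects the facts we need about $\GL_2$. Section \ref{s2} defines $\pi_A$ and computes its Whittaker coinvariants, and Section \ref{s3} determines the action of the centre on them. Theorems (1) and (2) are proved in Section \ref{s4}, and Theorem (3) in Section \ref{s5}. Two appendices contain the calculations with Gauss integrals.

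\section{Notation and Preliminaries}\label{s1}

\subsection{} Until Section \ref{s5} we use the following notation.
\begin{itemize}
\item $F$ = a non-archimedean local field, with the usual $\oo,\p,\varpi,q$, and $\nu=|\cdot|$;
\item $\psi$ = a non-trivial character of $F$, and $\psi^c(x)=\psi(cx)$; its conductor is the largest fractional ideal on which it is trivial;
\item $A=\prod_iA_i$ = an \'etale cubic algebra with field factors $A_i$, norm $\N$ and trace $\Tr$; $\psi_A=\psi\circ\Tr$;
\item $x\mapsto x^\#$ = the quadratic map $A\to A$ with $xx^\#=\N(x)$;
\item $G_A=\GL_2(A)$, with upper triangular subgroup $B_A=T_AU_A$; likewise $G=\GL_2(F)\supset B=TU$;
\item $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, $h(a,d)=\left(\begin{smallmatrix}a&0\\0&d\end{smallmatrix}\right)$, $m(a)=h(a,1)$, $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$;
\item $\cS(Y)$ = the locally constant compactly supported functions on $Y$;
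\item $V_U$, $V_\psi$ = the Jacquet module and the Whittaker coinvariants of a smooth representation $V$ of $G$ or $G_A$.
\end{itemize}
Additive measures are self-dual for $\psi$ or $\psi_A$. We put $d^\times a=da/|a|$ on $F^\times$ and $d^\times a=da/|\N a|$ on $A^\times$. Parabolic induction is normalized.

\subsection{} Let $X_A$ be the variety of cuspidal supports of $G_A$, and $\Z_A$ its ring of regular functions, that is, the Bernstein centre \cite{Be}. We identify a point of $X_A$ with its maximal ideal $\m$. For $G$ we write $X$ and $\Z$, and we name a point of $X$ by the unique generic $\sigma\in\Irr(G)$ with that support. Let $\Z_c\subset\Z$ be the ideal of functions supported on finitely many components.

We abbreviate $\Bc_{A/F}$ to $\Bc$. Restriction of parameters commutes with unramified twists, so it defines a morphism $\bc:X\to X_A$ and a ring map $\bc^*:\Z_A\to\Z$.

\begin{lemma}\label{length}
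The morphism $\bc$ is finite, and its scheme-theoretic fibre through $\sigma\in X$ has length $\ell(\sigma)$ at $\sigma$.
\end{lemma}
\begin{proof}
If $A$ has a factor $F$, then $\bc$ has a left inverse and is a closed immersion. Let $A$ be a field. By Frobenius reciprocity, only finitely many components of $X$ map to a given component. On a supercuspidal component, the cube of the central character at $\varpi$ is a finite \'etale map to $\C^\times$ which factors through $\bc$. On the other components, $\bc$ is the quotient, by the exchange of the two variables, of the finite \'etale map $(\chi_1,\chi_2)\mapsto(\chi_1\circ\N,\chi_2\circ\N)$. The quotients are smooth, so the length is the local degree, which is the ratio of the orders of the two stabilizers.
\end{proof}

\subsection{}\label{kir} For $\m\in X_A$ let $I_\m$ be the representation induced from $\m$ in Langlands order. Each of its tensor factors is either irreducible and generic, or a twist of $\Ind(\nu^{1/2}\otimes\nu^{-1/2})$, which has $\St$ as a submodule and the trivial representation as a quotient. Its Whittaker model $\cW(I_\m)$ is isomorphic to $I_\m$. If $\sigma\in X$ is not special (a twist of $\St$), then $\cW_A(\sigma)=\cW(I_{\bc\sigma})$. Let $e_i$ denote averaging over $\SL_2(\oo_{A_i})$. If $\sigma$ is special, then
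\begin{equation}\label{St}
\cW_A(\sigma)=\{W\in\cW(I_{\bc\sigma})\mid e_iW=0\text{ for all }i\}.
\end{equation}
We use the following parts of Kirillov theory \cite[\S\S2--3]{JL}, \cite{BZ}, applied factor by factor.
\begin{itemize}
\item[(K1)] A function $W\in\cW(I_\m)$ is determined by $a\mapsto W(m(a))$. For a factor induced from $\chi_1\neq\chi_2$, the germs at $0$ of these functions are all the combinations of $\chi_1\nu^{1/2}$ and $\chi_2\nu^{1/2}$, and they form the Jacquet module. On a tempered irreducible representation, $\int_{A^\times}|W(m(a))|^2d^\times a$ is the square of an invariant norm.
\item[(K2)] If $V$ is smooth, $k\in V_\psi$ and $\varphi\in\cS(A^\times)$, there is $v\in V$ such that $m(a)v$ has class $\varphi(a)k$ for all $a$.
\item[(K3)] If $V$ is a smooth representation on vector-valued Whittaker functions which are determined by their values on $m(A^\times)$, then evaluation at $1$ is injective on $V_\psi$.
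\end{itemize}
The last two follow by averaging against $\psi_A^{-1}$ over a large compact subgroup of $U_A$.

Let $\Gamma=\cInd_U^G\psi$ be the Gelfand--Graev representation.

\begin{lemma}\label{GG}
(1) The subspace of $\Ind_{U_A}^{G_A}\psi_A$ killed by $\m\in X_A$ is $\cW(I_\m)$.

(2) The $\Z$-module $\Gamma_\psi$ is isomorphic to $\Z_c$.
\end{lemma}
\begin{proof}
Let $\mathfrak n$ be the maximal ideal of a point of $X$. If the point is supercuspidal, $\Gamma/\mathfrak n\Gamma$ is semisimple, hence irreducible by the uniqueness of Whittaker models. Otherwise we use $\Gamma_U\simeq\cS(T)$, which follows from the Bruhat decomposition. It shows that $\Gamma/\mathfrak n\Gamma$ has the same two exponents, and so the same composition factors, as the principal series at this point. Every irreducible quotient of $\Gamma$ is generic. Taking contragredients and tensor products, we get (1).

We also see that all fibres of $\Gamma_\psi$ have dimension one. A Bernstein component $V$ of $\Gamma$ is finitely generated \cite[\S4]{BH1}. So it is generated by $V^C$ for a principal congruence subgroup $C$, and $V^C$ is a finite $\Z$-module \cite{Be}. By the Iwasawa decomposition, $V_\psi$ is the sum of the images $M_n$ of $m(\varpi^n)V^C$. We have $M_n=0$ for $n\ll0$. We have $M_{n+1}\subset M_n$ for $n\gg0$, because the operator $\int_{C\cap U}u\,m(\varpi)\,du$ preserves $V^C$. Hence $V_\psi$ is finite over the ring of the component. This ring is a factorial domain and the fibres have dimension one, so $V_\psi$ is free of rank one.
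\end{proof}

\subsection{} We need global cubic base change, with control at the ramified places.

\begin{lemma}\label{glob}
Let $L/k$ be a separable cubic extension of global fields.

(1) A unitary cuspidal representation of $\GL_2(\A_L)$ is determined by its components at almost all places of degree one over $k$.

(2) Let $\sigma$ be a unitary cuspidal representation of $\GL_2(\A_k)$, supercuspidal at a place which splits completely in $L$. There is a cuspidal representation $\Bc(\sigma)$ of $\GL_2(\A_L)$ whose component over each finite place $v$ of $k$ has cuspidal support $\bc(\sigma_v)$.
\end{lemma}
\begin{proof}
The places in (1) have Dirichlet density one. For function fields, both parts follow from the Chebotarev theorem and the global Langlands correspondence, which is compatible with the local one at all places \cite{Lf}.

Let $k$ be a number field. By \cite{Ra}, two cuspidal representations which agree outside a set of density less than $1/8$ are equal; this gives (1). By \cite{La,JPS2} there is an automorphic $\Pi$ which is the local base change of $\sigma$ outside a finite set $S$ of places of $L$, containing the infinite ones. The rest is a standard argument. For a Hecke character $\chi$ of $L$ of finite order, $\Ind_{L}^k\chi$ corresponds at every place to an automorphic representation of $\GL_3(\A_k)$ (\cite[\S14]{JPS1}, or \cite[\S12]{JL} if it is reducible). The local correspondence preserves the factors of pairs \cite{HT}. So the functional equations of $\Pi\otimes\chi$ and of $\sigma\times\Ind\chi$ give
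$$\prod_{w\in S}\gamma(s,\Pi_w\otimes\chi_w)=\prod_{w\in S}\gamma(s,\Bc(\sigma_v)_w\otimes\chi_w)\qquad(w\mid v).$$
By the Grunwald--Wang theorem, the $\chi_w$ for $w\in S$ may be any characters of finite order. Take them trivial at infinity and highly ramified at the finite places. The central characters agree, so the finite factors cancel by stability, and the two products at infinity are equal. Now let one finite $\chi_w$ vary freely. The twisted $\gamma$-factors at $w$ agree, and they determine the cuspidal support \cite[Corollary 2.19]{JL}. Finally $\Pi$ has a supercuspidal component, so it is cuspidal.
\end{proof}

\section{The Weil representation of $\GL_2(A)$ and its Whittaker coinvariants}\label{s2}

\subsection{} For $\x=(y,x)$ and $\x'=(y',x')$ in $F\times A$, put
$$\langle\x,\x'\rangle=yy'+\Tr(xx'),\qquad Q(\x)=y^2+y\Tr x+\Tr x^\#.$$
The form $Q$ is non-degenerate in every characteristic (Appendix 1). It has the same discriminant algebra as $A$, since a transposition of $F^3$ acts as a reflection. Let $\eta$ be the corresponding quadratic character of $F^\times$, and $\gamma$ the Weil index of $\psi\circ Q$. Then $\gamma^2=\eta(-1)$, and $\psi^t\circ Q$ has index $\eta(t)\gamma$ (\cite{We}, \cite[\S1]{JL}).

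\begin{proposition}\label{def}
There is a smooth representation $\pi_A$ of $G_A$ on $\Omega=\cS(F^\times\times F\times A)$ such that
\begin{align}
(u(b)f)(t,y,x)&=\psi\Big(t\,\frac{\N(x+by)-\N(x)}{y}\Big)f(t,y,x+by),\label{fu}\\
(h(a,d)f)(t,y,x)&=\eta(\N a)|\N a|^{3/2}|\N d|^{1/2}f\big(t/\N(ad),\N(a)y,a^\#dx\big),\label{fh}\\
(\omega f)(t,\x)&=\gamma\,\eta(t)|t|^2\int_{F\times A}f(t,\x')\,\psi(-t\langle\x,\x'\rangle)\,d\x'.\label{fw}
\end{align}
It preserves the norm of $L^2(d^\times t\,dy\,dx)$.
\end{proposition}
\begin{proof}
See Appendix 1.
\end{proof}

The fraction in (\ref{fu}) is a polynomial, equal to $\Tr(bx^\#)$ at $y=0$. The proposition and its proof also hold over $\mathbb R$ and $\C$, for smooth functions which are compactly supported in $t$ and Schwartz in $\x$. Over a finite field we define $\pi_A$ by the same formulas, omitting $\eta$ and the absolute values and replacing $\int$ by $q^{-2}\sum$. There $\gamma=-1$ if $A$ has a quadratic field factor, and $\gamma=1$ otherwise; see \S\ref{lift}.

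\begin{remark}
In characteristic different from $2$, $\pi_A$ is the pull-back of the representation $\rho$ of $\GSp_8$ compactly induced from the Weil representation of $\Sp_8$. Indeed, the Schr\"odinger model computation of \cite[Proposition 4.2 and Appendix 1]{W1} for $B_A$ uses only polynomial identities, and applies to every $A$. In its notation, put $x=\beta^\sigma$, change the signs of $t$ and $y$, and multiply $f$ by the Weil index of $s\mapsto\psi(ts^2)$. This gives (\ref{fu}) and (\ref{fh}). The operator $\rho(\omega)$ is (\ref{fw}) up to a function of $t$, which is determined by the relations $\omega^2=h(-1,-1)$ and $(\omega u(1))^3=1$. Over a local field $\rho$ is projective, these comparisons hold up to constants, and our formulas fix the splitting over $G_A$.
\end{remark}

\subsection{} We now define orbital integrals on $\Omega$ and on $\Gamma$. Write $\tau=h(\alpha,\delta)$ for a point of $T$. For $f\in\Omega$ and $\phi\in\Gamma$, put
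\begin{align*}
\tilde f(\tau,b)&=\gamma^{-1}\eta(\alpha)|\alpha|^{3/2}|\delta|^{1/2}\,(u(b)f)\big((\alpha\delta)^{-1},\alpha,0\big),&O_f(\tau)&=\int_A\tilde f(\tau,b)\psi_A(-b)\,db,\\
\tilde\phi(\tau,b)&=\phi(\omega^{-1}\tau u(b)),&O_\phi(\tau)&=\int_F\tilde\phi(\tau,b)\psi(-b)\,db.
\end{align*}
Both integrals are locally constant in $\tau$. On their supports $\alpha$ is bounded and $\alpha\delta$ stays in a compact subset of $F^\times$. The group $U_A$ acts on $\tilde f$ by translation in $b$, and $h(a,d)$ replaces $\tilde f(\tau,b)$ by $\tilde f(\tau h(\N a,\N d),db/a)$. Hence
\begin{equation}\label{Oma}
O_{m(a)f}(\tau)=|\N a|\int_A\tilde f(\tau m(\N a),b)\,\psi_A(-ab)\,db .
\end{equation}
The same statements hold for $\phi$, with $F$ in place of $A$.

Let $\Omega'\subset\Omega$ consist of the functions vanishing at $y=0$, and $\Gamma'\subset\Gamma$ of those vanishing on $B$. The tilde maps identify these spaces with $\cS(T\times A)$ and $\cS(T\times F)$. So $O$ identifies both $\Omega'_\psi$ and $\Gamma'_\psi$ with $\cS(T)$. On the two quotients, $u(b)$ acts as multiplication by $\psi_A(tbx^\#)$ and by $\psi(b\alpha/\delta)$. The solutions of $tx^\#=1$ are the pairs $(z^{-2},z)$ with $z\in F^\times$. This gives exact sequences
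\begin{equation}\label{seq}
0\to\cS(T)\to\Omega_\psi\to\cS(F^\times)\to0,\qquad0\to\cS(T)\to\Gamma_\psi\to\cS(F^\times)\to0,
\end{equation}
where $f$ maps to $z\mapsto\eta(z)|z|^2f(z^{-2},0,z)$ and $\phi$ maps to $z\mapsto\phi(h(z,z))$.

\begin{lemma}\label{norm}
(1) Put $\|O\|^2=\int_T|O(\tau)|^2|\alpha/\delta|\,d^\times\alpha\,d^\times\delta$. Then $\|f\|^2=\int_{A^\times}\|O_{m(a)f}\|^2d^\times a$. Similarly $\|\phi\|^2=\int_{F^\times}\|O_{m(a)\phi}\|^2d^\times a$, for a suitable invariant measure on $U\backslash G$.

(2) For each $\phi\in\Gamma$ there is $f\in\Omega$ such that $O_{m(a)f}=O_{m(\N a)\phi}$ for all $a\in A^\times$ close to $0$.
\end{lemma}
\begin{proof}
1) The substitution $x=\alpha b$ gives $\|f\|^2=\int|\tilde f|^2|\alpha/\delta|\,d^\times\alpha\,d^\times\delta\,db$. The Bruhat decomposition gives the same formula for $\phi$. Now apply (\ref{Oma}) and the Plancherel formula in $b$.

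2) The germ of $O_{m(a)\phi}$ at $a=0$ depends only on the class of $\phi$ in $\Gamma_U=\Gamma'_U$. So we may assume $\phi\in\Gamma'$. Choose $f\in\Omega'$ with $\int_A\tilde f(\tau,b)db=\int_F\tilde\phi(\tau,b)db$, and apply (\ref{Oma}).
\end{proof}

\subsection{} Let $f^\circ$ be the characteristic function of $\oo^\times\times\oo\times\oo_A$. When $\psi$ has conductor $\oo$, let $\phi^\circ\in\Gamma$ be the function supported on $U\GL_2(\oo)$ and equal to $1$ on $\GL_2(\oo)$. If moreover $A$ is unramified, then $\gamma=1$ and $f^\circ$ is fixed by $\GL_2(\oo_A)$.

\begin{lemma}\label{split}
Suppose $A=F\times E$, and regard $G$ as the first factor of $G_A$. The formula $p(f)(g)=(gf)(1,0,1)$ defines a $G$-map $p:\Omega\to\Gamma$ such that $O_{p(f)}=O_f$ and
\begin{equation}\label{pT}
p(f)(h(\alpha,\delta))=\eta(\alpha)|\alpha|^{3/2}|\delta|^{1/2}f\big((\alpha\delta)^{-1},0,(\delta,\alpha)\big).
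\end{equation}
\end{lemma}
\begin{proof}
See Appendix 1.
\end{proof}

Let $\mu$ be a character of $\oo^\times$. Define $\phi_\mu\in\Gamma$ by
$$\phi_\mu\big(u(b)h(a,d)\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)\big)=\psi(b)\mu(d)\qquad(a,d\in\oo^\times,\ c\in\p),$$
and $\phi_\mu=0$ elsewhere. If $A$ is a field, let $f_\mu(t,y,x)$ be $\mu(t\N x)$ on $\oo^\times\times\p\times\oo_A^\times$, and $0$ elsewhere.

\begin{lemma}\label{gauss}
(1) No non-trivial linear combination of the $O_{\phi_\mu}$ vanishes for all small $\alpha$.

(2) If $A$ is a field, there is a constant $\kappa\ne0$ such that, for each $\mu$, $O_{f_\mu}=\kappa\,O_{\phi_{\mu\eta}}$ for all small $\alpha$.

(3) Let $A$ be an unramified field extension. If $\psi$ has conductor $\oo$, then $O_{f^\circ}=O_{\phi^\circ}$. If $\psi$ has conductor $\p$ and $\mu$ is trivial on $1+\p$, then $O_{f_\mu}=O_{\phi_\mu}$.
\end{lemma}
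\begin{proof}
See Appendix 2.
\end{proof}

\begin{proposition}[cf.\ \cite{MR}]\label{match}
The maps $O$ identify $\Omega_\psi$ and $\Gamma_\psi$ with the same space $\cK$ of functions on $T$. If $A=F\times E$, this identification commutes with the Bernstein centre of the first factor. If $A$ is unramified and $\psi$ has conductor $\oo$, then $O_{f^\circ}=O_{\phi^\circ}$.
\end{proposition}
\begin{proof}
In (\ref{seq}), $\phi_\mu$ maps to $\mu$, extended by zero. So its translates by the central elements $\varpi^n$ form a basis of $\Gamma_\psi$ modulo $\cS(T)$. Different $n$ give orbital integrals with disjoint supports. By Lemma \ref{gauss}(1), $O$ is therefore injective on $\Gamma_\psi$.

If $A=F\times E$, then $p$ induces the identity on both ends of (\ref{seq}), so it induces an isomorphism $\Omega_\psi\to\Gamma_\psi$. In the unramified case (\ref{pT}) gives $p(f^\circ)=\phi^\circ$.

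Let $A$ be a field. For $z\in F^\times$, the operator $f\mapsto\eta(z)|z|^2f(t/z^2,z\x)$ translates $O_f$ by $h(z,z)$. The translates of the $f_\mu$ by $z=\varpi^n$ form a basis of $\Omega_\psi$ modulo $\cS(T)$. By Lemma \ref{gauss}(2), $O_{f_\mu}-\kappa O_{\phi_{\mu\eta}}\in\cS(T)$. Hence $O$ maps $\Omega_\psi$ bijectively onto $O(\Gamma)$. The last assertion is in Lemma \ref{gauss}(3).
\end{proof}

\section{The action of the Bernstein centre}\label{s3}

\subsection{} We say that $f\in\Omega$ and $\phi\in\Gamma$ \emph{match} if $O_f=O_\phi$. This section proves the following.

\begin{theorem}\label{centre}
If $f$ and $\phi$ match, then so do $zf$ and $\bc^*(z)\phi$, for every $z\in\Z_A$.
\end{theorem}

The statement does not depend on $\psi$. Indeed, for $f,\phi$ in the models attached to $\psi^c$, put $f_c(t,\x)=f(t/c,\x)$ and $\phi_c(g)=\phi(m(c)^{-1}g)$. These formulas define isomorphisms onto the models attached to $\psi$. The orbital integrals of $m(c)f_c$ and $h(c^3,c^2)\phi_c$ are constant multiples of $O_f(\tau h(c^3,c))$ and $O_\phi(\tau h(c^3,c))$.

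So we may choose a global field $k$, a place $v_0$ with $k_{v_0}=F$, and a character of $\A_k/k$ with component $\psi$ at $v_0$. By weak approximation and Krasner's lemma, there is a separable cubic field extension $L/k$ with $L_{v_0}=A$, in which another finite place $v_1$ splits completely. Let $S$ be a finite set of places of $k$ containing $v_0$, $v_1$, a third finite place $v_2$, and the infinite places. We take $S$ so large that, outside it, $L$ is unramified and the additive character has conductor $\oo_v$.

Consider $\mathbf f=\otimes f_v$ and $\boldsymbol\phi=\otimes\phi_v$ such that
\begin{itemize}
\item[(a)] $f_v=f_v^\circ$ and $\phi_v=\phi_v^\circ$ for $v\notin S$;
\item[(b)] $\tilde f_v$ and $\tilde\phi_v$ are smooth with compact support for $v\in S-\{v_0,v_1\}$;
\item[(c)] $\phi_{v_1}$ lies in a supercuspidal Bernstein component, and so does $f_{v_1}$ for the first factor of $\GL_2(L_{v_1})$;
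\item[(d)] $f_v$ and $\phi_v$ match for all $v$.
\end{itemize}
In (b) the common orbital integral can be any smooth compactly supported function. In (c) it can be taken non-zero, by Lemma \ref{GG}(2) and Proposition \ref{match}.

\subsection{} Let $\Sigma$ be the set of places of $L$ which have degree one over a place outside $S$. Let $\zeta\in\A_L^\times$ be a uniformizer at one place of $\Sigma$, and put $\zeta'=\N\zeta$. We view both as central elements, and define
$$\theta_{\mathbf f}(g)=\sum_{n\in\mathbb Z}\ \sum_{(t,y,x)\in k^\times\times k\times L}(\zeta^ng\,\mathbf f)(t,y,x),\qquad P_{\boldsymbol\phi}(g)=\sum_{n\in\mathbb Z}\ \sum_{g_0\in U(k)\backslash\GL_2(k)}\boldsymbol\phi(g_0\zeta'^ng).$$
When $\det g$ stays in a compact set, only finitely many $n$ and $t$ contribute. By the product formulas and Poisson summation, $\theta_{\mathbf f}$ is left invariant under the Borel subgroup of $\GL_2(L)$ and under $\omega$, hence under $\GL_2(L)$. As a theta series it has uniform moderate growth. The function $P_{\boldsymbol\phi}$ has compact support modulo $\GL_2(k)\zeta'^{\mathbb Z}$. Both are cuspidal by (c). So they are smooth vectors in the cuspidal $L^2$-spaces of the finite volume quotients by $\GL_2(L)\zeta^{\mathbb Z}$ and $\GL_2(k)\zeta'^{\mathbb Z}$.

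Let $\Wh$ denote the global Whittaker coefficient at the identity. By (b) at $v_2$, the terms with $y=0$ and those with $g_0\in B(k)$ do not contribute to it. The rational unipotent groups permute the other terms freely, and unfolding gives
\begin{equation}\label{geom}
\Wh(\theta_{\mathbf f})=\sum_n\sum_{\tau\in T(k)}\prod_vO_{f_v}(\tau\zeta'^n_v),\qquad\Wh(P_{\boldsymbol\phi})=\sum_n\sum_{\tau\in T(k)}\prod_vO_{\phi_v}(\tau\zeta'^n_v).
\end{equation}
These formulas do not use (d). The sums are finite, because $\alpha\delta$ and $\alpha$ are confined to compact subsets of $\A_k^\times$ and $\A_k$.

\subsection{} Write $\theta_{\mathbf f}=\sum_\Pi\theta_\Pi$ and $P_{\boldsymbol\phi}=\sum_\sigma P_\sigma$ for the decompositions along cuspidal representations. By the Sobolev inequality, $\sum\Wh(\theta_\Pi)$ and $\sum\Wh(P_\sigma)$ converge absolutely.

Let $\mathcal H$ be the tensor product of the spherical Hecke algebras at the places of $\Sigma$. It acts on $\mathbf f$, and also on $\boldsymbol\phi$ through the equalities $L_w=k_v$. A spherical Hecke operator acts on spherical vectors as an element of the Bernstein centre. So by Proposition \ref{match}, $\mathcal H$ preserves matching, and (\ref{geom}) gives
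$$\sum_\Pi H(\Pi)\Wh(\theta_\Pi)=\sum_\sigma H(\Bc\sigma)\Wh(P_\sigma)\qquad(H\in\mathcal H).$$
Here $H(\Pi)$ is the eigenvalue of $H$, and $\Bc\sigma$ exists by (c) and Lemma \ref{glob}(2). By the Stone--Weierstrass theorem, $\mathcal H$ is dense in the continuous functions on the compact product of the spherical unitary duals at $\Sigma$. By Lemma \ref{glob}(1), distinct $\Pi$ give distinct points of this product. Therefore
$$\Wh(\theta_\Pi)=\sum_{\Bc\sigma=\Pi}\Wh(P_\sigma)\qquad\text{for every }\Pi.$$
Multiply by $z(\Pi_{v_0})$ and sum over $\Pi$. By Lemma \ref{glob}(2) at $v_0$, we obtain
\begin{equation}\label{zz}
\Wh(\theta_{z\mathbf f})=\Wh(P_{\bc^*(z)\boldsymbol\phi}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{centre}]
Take $f_{v_0}=f$ and $\phi_{v_0}=\phi$, and suppose that $\Delta=O_{zf}-O_{\bc^*(z)\phi}$ is not zero. Fix data as in (c) with $O_{f_{v_1}}\ne0$. By weak approximation there is $\tau_0\in T(k)$ with $\Delta(\tau_0)O_{f_{v_1}}(\tau_0)\ne0$. Enlarge $S$ so that $\tau_0\in T(\oo_v)$ for $v\notin S$; then $O_{f_v^\circ}(\tau_0)=1$. Choose the data in (b) with $O_{f_v}(\tau_0)\ne0$. By (\ref{geom}) and (\ref{zz}),
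$$\sum_n\sum_{\tau\in T(k)}\Delta(\tau)\prod_{v\ne v_0}O_{f_v}(\tau\zeta'^n_v)=0 .$$
The sum is finite. By shrinking the support of $O_{f_{v_2}}$ around $\tau_0$, we remove all terms with $\tau\ne\tau_0$. The terms with $\tau=\tau_0$ and $n\neq0$ vanish, as the determinant is then not a unit at the place of $\zeta'$. One non-zero term remains, which is absurd.
\end{proof}

\section{The decomposition of the Weil representation over a local field}\label{s4}

\subsection{} Fix an isomorphism $\cK\simeq\Z_c$ as in Lemma \ref{GG}(2), and let $J_\sigma:\cK\to\C$ be evaluation at $\sigma\in X$. Put
$$W_f(\sigma,g)=J_\sigma(O_{gf}),\qquad W_\phi(\sigma,g)=J_\sigma(O_{g\phi}).$$
Since $\sigma$ is a quotient of $\Gamma$ and the fibre of $\cK$ at $\sigma$ is a line, the functions $W_\phi(\sigma,\cdot)$ form the Whittaker model of $\sigma$. By Theorem \ref{centre} and Lemma \ref{GG}(1), $W_f(\sigma,\cdot)\in\cW(I_{\bc\sigma})$.

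\begin{proposition}\label{planch}
The map $f\mapsto W_f$ embeds $\Omega$ in $\cP_A$. It extends to a unitary isomorphism from the completion of $\Omega$ onto $\int^\oplus\Bc(\sigma)\,d\sigma$.
\end{proposition}
\begin{proof}
Let $X^t\subset X$ be the tempered dual. The Whittaker--Plancherel theorem \cite{D2} says that the completion of $\Gamma$ is the direct integral of the $\sigma\in X^t$, each taken once, for the Plancherel measure class. By (K1) there is thus a measure $d\sigma$ in this class such that
$$\|\phi\|^2=\int_{X^t}\int_{F^\times}|W_\phi(\sigma,m(a))|^2\,d^\times a\,d\sigma .$$
Given $O\in\cK$, use (K2) to choose $\phi$ with $O_{m(a)\phi}=1_{\oo^\times}(a)O$. Lemma \ref{norm}(1) then gives $\|O\|^2=\int|J_\sigma(O)|^2d\sigma$. Applying the same lemma to $f$, we get
\begin{equation}\label{pl}
\|f\|^2=\int_{X^t}\int_{A^\times}|W_f(\sigma,m(a))|^2\,d^\times a\,d\sigma .
\end{equation}
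In particular $f\mapsto W_f$ is injective.

Each circle of unitary special representations has positive measure. So the inner integral in (\ref{pl}) is finite for almost all such $\sigma$. By (K1), the square-integrable functions in the Kirillov model of $\Ind(\nu^{1/2}\otimes\nu^{-1/2})$ are those of $\St$. Hence $e_iW_f(\sigma,\cdot)=0$ for all $i$ and almost all unitary special $\sigma$. By regularity in $\sigma$, this holds for all special $\sigma$. Now (\ref{St}) gives $W_f\in\cP_A$.

By (K1), (\ref{pl}) is an equivariant isometry into $\int^\oplus\Bc(\sigma)d\sigma=L^2(A^\times\times X^t)$. By (K2) its image contains $\cS(A^\times)\otimes\Z_c$. This subspace is dense by the Stone--Weierstrass theorem, since $X^t$ meets each component of $X$ in a compact set.
\end{proof}

\subsection{}\label{red} To prove surjectivity we must study the reducibility points. Fix $\m\in X_A$ such that $I_\m$ is reducible. Let $\widehat\Z$ be the completion of $\Z_A$ at $\m$, and put $\widehat V=\widehat\Z\otimes_{\Z_A}V$; this functor is exact. By Lemma \ref{length},
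$$R:=\widehat\Z\otimes_{\Z_A}\Z_c=\prod_{\bc\sigma=\m}R_\sigma,$$
where $R_\sigma$ is the completed local ring of $X$ at $\sigma$. (If the fibre is empty then $R=0$.) The parameter of a supercuspidal representation is bounded up to twist, so no $\sigma$ in the fibre is supercuspidal. Each has a support $\{\chi_1,\chi_2\}$ with $|\chi_1/\chi_2|=\nu$. In particular $\ell(\sigma)=1$, and $\m R$ is the radical of $R$.

Let $\boldsymbol\chi_1,\boldsymbol\chi_2:F^\times\to R^\times$ be the universal unramified deformations of these characters, and put
$$\cI_A=\Ind_{B_A}^{G_A}(\boldsymbol\chi_1\circ\N\otimes\boldsymbol\chi_2\circ\N),\qquad\cI_F=\Ind_B^G(\boldsymbol\chi_1\otimes\boldsymbol\chi_2).$$
Each fibre of $\cI_A$ is $I_\m$. Define $r\in R$ by $r=q\,\boldsymbol\chi_1\boldsymbol\chi_2^{-1}(\varpi)-1$ in $R_\sigma$ if $\sigma$ is special, and by $r=1$ in the other factors. Thus $r$ is an equation of the curve of special representations. Put
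$$\cI_A^\flat=\{W\in\cI_A\mid e_iW\in r\cI_A\text{ for all }i\}.$$
This is the inverse image of the family of twisted Steinberg representations in $\cI_A/r\cI_A$, so it is $G_A$-stable. Define $\cI_F^\flat$ in the same way.

\begin{lemma}\label{incl}
There are natural inclusions $\widehat\Omega\subset\widehat\cP_A\subset\cI_A^\flat$ and $\widehat\Gamma\subset\cI_F^\flat$. The quotients $\cI_A^\flat/\widehat\Omega$ and $\cI_F^\flat/\widehat\Gamma$ have no Whittaker coinvariants.
\end{lemma}
\begin{proof}
Let $\cW_R$ be the space of smooth $R$-valued Whittaker functions on $G_A$ on which $\Z_A$ acts through $\bc^*$. The Jacquet integral is a stable integral, so it defines an $R$-linear map $\cI_A\to\cW_R$. On each fibre it gives the isomorphism $I_\m\to\cW(I_\m)$. If $W\in\cW_R$ takes values in $\m^nR$, then by Lemma \ref{GG}(1) its reduction lies in $\cW(I_\m)\otimes\m^nR/\m^{n+1}R$. The vectors of $\cI_A$ fixed by a compact open subgroup form a finite projective $R$-module. Successive approximation now shows that $\cI_A\simeq\cW_R$.

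There is an obvious map $\widehat\cP_A\to\cW_R$. A finitely generated $\Z$-submodule of $\cP_A$ is supported on finitely many components, and is torsion-free of finite rank on each. So evaluation at finitely many points of $G_A$ embeds it in some $\Z_c^n$. By flatness our map is injective. For $W\in\cP_A$, (\ref{St}) shows that $e_iW$ takes values in $rR$. Hence the image lies in $\cI_A^\flat$.

Evaluation at $1$ maps $\widehat\Omega$ onto $R$, and it is injective on $(\cI_A^\flat)_\psi$ by (K1) and (K3). So $(\cI_A^\flat/\widehat\Omega)_\psi=0$. The same arguments apply to $\Gamma$.
\end{proof}

\begin{lemma}\label{cosocle}
Let $V_\sigma$ be the fibre of $\cI_A^\flat$ at $\sigma$. It has finite length, and its largest semisimple quotient is
\begin{itemize}
\item[(1)] $\Bc(\sigma)$, if $\sigma$ is not special or if $A$ is a field;
\item[(2)] $\Bc(\sigma)\oplus\Bc(\chi\circ\det)$, if $\sigma=\chi\cdot\St$ and $A$ is not a field.
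\end{itemize}
The largest semisimple quotient of the fibre of $\cI_F^\flat$ at $\sigma$ is $\sigma$.
\end{lemma}
\begin{proof}
If $\sigma$ is not special, $V_\sigma=I_\m$ is the standard module of $\Bc(\sigma)$. Suppose $\sigma=\chi\cdot\St$, and work over $R_\sigma$.

Let $A$ be a field. Let $\cI^{\rm op}$ be induced from the two characters in the opposite order. The standard intertwining operators $M:\cI^{\rm op}\to\cI_A$ and $M':\cI_A\to\cI^{\rm op}$ are regular at $\sigma$. By the Gindikin--Karpelevich formula, both composites equal $r$ times a unit. Modulo $r$, the image of $M$ is the Steinberg family. So $M$ is an isomorphism onto $\cI_A^\flat$. The only irreducible quotient of the fibre of $\cI^{\rm op}$ is $\Bc(\sigma)$. The same reasoning applies to $\cI_F^\flat$.

Now suppose that $A$ is not a field. Multiplication by $r$ gives an exact sequence $I_\m\to V_\sigma\to\Bc(\sigma)\to0$. The first map is non-zero, because $\prod e_i$ kills $\Bc(\sigma)$ and cuts out a free module of rank one in $\cI_A^\flat$. The image of the unique maximal submodule of $I_\m$ lies in the radical of $V_\sigma$. Dividing by it, we get an extension $V$ of $\Bc(\sigma)$ by the character $\Bc(\chi\circ\det)$. On $V$ the $e_i$ are commuting idempotents with the same image, so they are equal. Each factor of $G_A$ commutes with one of them. Their kernel is therefore $G_A$-stable, and $V$ splits.
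\end{proof}

\begin{proposition}\label{lattice}
We have $\widehat\Omega=\widehat\cP_A=\cI_A^\flat$.
\end{proposition}
\begin{proof}
We apply Nakayama's lemma to the vectors fixed by compact open subgroups. It shows that a non-zero quotient of $\cI_A^\flat$ or $\cI_F^\flat$, as a module over $\widehat\Z$ and the group, maps onto one of the irreducible representations in Lemma \ref{cosocle}. For $\cI_F^\flat$ these are all generic, so $\widehat\Gamma=\cI_F^\flat$ by Lemma \ref{incl}. For $\cI_A^\flat/\widehat\Omega$, the only one left to exclude is the Langlands quotient $\Pi_\m$ of $I_\m$.

The Jacquet module of $\cI_A$ is a sum of free $R$-modules of rank one, indexed by the maps $j$ from the set of factors of $A$ to $\{1,2\}$. The torus acts on them by characters which are distinct in each fibre. Accordingly each $W\in\cI_A$ has a unique expansion
$$W(m(a))=|\N a|^{1/2}\sum_jc_j(W)\prod_i\boldsymbol\chi_{j(i)}(\N_{A_i/F}a_i)\qquad(a\text{ close to }0).$$
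The coefficient $c_j$ identifies the $j$-th summand with $R$, since by (K1) it does so in each fibre. Let $c$ be the coefficient for the constant map $j=2$; define it on $\cI_F$ too. This exponent occurs in $\Pi_\m$, which embeds in the opposite induced representation. It does not occur in the Steinberg family. Hence $c(\cI_A^\flat)=c(\cI_F^\flat)=rR$.

Lemma \ref{norm}(2) gives $c(\Omega)\supset c(\Gamma)$. Therefore
$$c(\widehat\Omega)\supset c(\widehat\Gamma)=rR=c(\cI_A^\flat).$$
So the exponent $j=2$ is absent from the Jacquet module of $\cI_A^\flat/\widehat\Omega$, and $\Pi_\m$ is not a quotient.
\end{proof}

\subsection{} We can now prove Theorems (1) and (2). The unitary statement is in Proposition \ref{planch}.

\begin{theorem}
The map $f\mapsto W_f$ is an isomorphism $\pi_A\simeq\cP_A$. For $\Pi\in\Irr(G_A)$, the dimension of $\Hom_{G_A}(\pi_A,\Pi)$ is the sum of $\ell(\sigma)$ over the $\sigma\in\Irr(G)$ with $\Bc(\sigma)\simeq\Pi$.
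\end{theorem}
\begin{proof}
By (K3), evaluation at $1$ embeds $(\cP_A)_\psi$ in $\Z_c=\Omega_\psi$. So $\cP_A/\Omega$ has no generic irreducible subquotient. A non-generic one would have a support $\m$ as in \S\ref{red}, and would survive completion at $\m$. This contradicts Proposition \ref{lattice}. Hence $\Omega=\cP_A$.

Let $\m$ be the support of $\Pi$. If $I_\m$ is irreducible, Frobenius reciprocity, Lemma \ref{GG} and Theorem \ref{centre} identify $\Hom_{G_A}(\Omega,\Pi)$ with the dual of $\Z_c/\bc^*(\m)\Z_c$. Its dimension is given by Lemma \ref{length}. If $I_\m$ is reducible, Proposition \ref{lattice} gives $\Omega/\m\Omega\simeq\bigoplus_{\bc\sigma=\m}V_\sigma$, and we apply Lemma \ref{cosocle}.
\end{proof}

\section{The decomposition of the Weil representation over a finite field}\label{s5}

\subsection{}\label{lift} In this section $F_0$ is a finite field with $q$ elements and $A_0$ is an \'etale cubic $F_0$-algebra. Put $F=F_0((\varpi))$ and $A=A_0((\varpi))$, and take $\psi$ of conductor $\p$. Then $\eta$ is unramified and $\gamma=\eta(\varpi)$.

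Let $\Omega_0\subset\Omega$ consist of the functions on $\oo^\times\times\oo\times\oo_A$ which factor through reduction modulo $\varpi$. It is stable under $\omega$ and the integral points of $B_A$, which generate $\GL_2(\oo_A)$. By the Iwahori factorization, the first congruence subgroup acts trivially. The action of $\GL_2(A_0)$ is given by the finite field version of (\ref{fu})--(\ref{fw}). So this version does define a representation, and $\Omega_0=\pi_{A_0}$.

Similarly, let $\Gamma_0\subset\Gamma$ consist of the functions supported on $U\GL_2(\oo)$ and fixed by the first congruence subgroup. It is the Gelfand--Graev representation of $\GL_2(F_0)$.

\begin{proposition}\label{gen}
The generic part of $\pi_{A_0}$ is the sum of $\Bc(\sigma)$ over the generic $\sigma\in\Irr(\GL_2(F_0))$. Every constituent of $\pi_{A_0}$ has the cuspidal support of a base change.
\end{proposition}
\begin{proof}
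The sequences (\ref{seq}) have analogues for the finite groups. Comparing them, we see that the finite Whittaker coinvariants of $\Omega_0$ and of $\Gamma_0$ inject into $\cK$, and that both have dimension $(q-1)^2+(q-1)$. The two images coincide. If $A$ is not a field, this is because $p(\Omega_0)\subset\Gamma_0$ by (\ref{pT}). If $A$ is a field, the images are spanned by the functions on $T(F_0)$ together with the $O_{f_\mu}$, respectively the $O_{\phi_\mu}$, for $\mu$ trivial on $1+\p$. These agree by Lemma \ref{gauss}(3).

Recall the depth zero theory \cite{MP,BH2}. The cuspidal supports of $\GL_2(A_0)$ correspond bijectively to the depth zero components of $X_A$. In a smooth representation, a vector which transforms under an inflated irreducible representation of $\GL_2(A_0)$ lies in the corresponding component. On each factor, the restriction to inertia of the parameters of that component is the sum of the two characters which label the finite representation. As $A/F$ is unramified, base change does not alter this restriction. So $\bc$ preserves depth zero and positive depth, and on depth zero components it is Shintani's map \cite[Theorem 1.5]{W1}.

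Apply Theorem \ref{centre} to the idempotent of a depth zero component of $X_A$. Each finite cuspidal support carries exactly one generic representation, so we get the first assertion. If the component does not meet $\bc(X)$, its idempotent kills $\Omega\subset\cP_A$. This gives the second.
\end{proof}

\subsection{} It remains to count the non-generic constituents. For a proper subset $Y$ of the set of field factors of $A_0$, let $\St_Y$ be Steinberg on the factors in $Y$ and trivial on the others. By Proposition \ref{gen}, each non-generic constituent is some $\chi\cdot\St_Y$. Its multiplicity $m_Y$ does not depend on $\chi$, because multiplication by $\chi(t)^{\pm1}$ identifies $\pi_{A_0}$ with its twist.

\begin{theorem}
We have $m_Y=1$ if $Y$ is empty or consists of one factor $F_0$, and $m_Y=0$ otherwise. Hence Theorem (3) holds.
\end{theorem}
\begin{proof}
Let $a\ne1$ be an idempotent of $A_0$ which vanishes on $s$ field factors. We count the coinvariants for the character $u(b)\mapsto\psi_A(ab)$. By (\ref{fu}), those of $\pi_{A_0}$ have dimension $(q-1)^2+(q-1)n(a)$, where $(q-1)n(a)$ is the number of $(t,x)\in F_0^\times\times A_0$ with $tx^\#=a$.

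Among the generic constituents $\Bc(\sigma)$, the $(q-1)(q-2)/2$ principal series $\sigma$ contribute $2^s$ each. The $q-1$ special $\sigma$ contribute $1$ each. The $q(q-1)/2$ cuspidal $\sigma$ contribute $2\epsilon$ each, where $\epsilon=1$ if $a$ vanishes exactly on a quadratic field factor, and $\epsilon=0$ otherwise. Finally $\chi\cdot\St_Y$ contributes $1$ if $Y$ contains the support of $a$, and $0$ otherwise. Therefore
$$M(a):=\sum_{Y\supset\operatorname{supp}a}m_Y=n(a)-(q-2)(2^{s-1}-1)-\epsilon q .$$
The values are as follows.
$$\begin{array}{c|c|ccc|ccc}
A_0&\text{field}&\multicolumn{3}{c|}{F_0\times\text{quadratic field}}&\multicolumn{3}{c}{F_0^3}\\\hline
a&0&(0,1)&(1,0)&0&(1,1,0)&(1,0,0)&0\\
n(a)&1&0&q+1&q&0&q-1&3q-2\\
M(a)&1&0&1&2&0&1&4
\end{array}$$
Descending induction on $Y$ gives the stated values of $m_Y$. The representations $\chi\cdot\St_\emptyset$ are the base changes of the one-dimensional $\sigma$. With Proposition \ref{gen}, this proves Theorem (3).
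\end{proof}

\section*{Appendix 1}

\begin{proof}[Proof of Proposition \ref{def}]
In the coordinates $\tilde f(\tau,b)$ on $y\ne0$, it is clear that (\ref{fu}) and (\ref{fh}) define a representation of $B_A$. The map $M_{a,d}(y,x)=(\N(a)y,a^\#dx)$ is self-adjoint, and $M_{a,d}M_{d,a}=\N(ad)$. A change of variables then gives $\omega h(a,d)=h(d,a)\omega$ as operators. Fourier inversion and $\gamma^2=\eta(-1)$ give $\omega^2=h(-1,-1)$.

Next we check that $\omega u(1)\omega=u(-1)\omega^{-1}u(-1)$. Replacing $\psi$ by $\psi^t$, we may take $t=1$. Put $\Lambda(y,x)=(y,x+y)$, with adjoint $\Lambda^*(y,x)=(y+\Tr x,x)$. Then $(u(1)f)(\x)=\psi(Q(\x))f(\Lambda\x)$. The polar form of $Q$ is $\langle\x,\Theta\x'\rangle$, where
$$\Theta^{\pm1}(y,x)=(2y\pm\Tr x,\ \pm y+\Tr x-x).$$
So $Q$ is non-degenerate, and $\det\Theta=\pm1$. The following identities are checked directly for $A=\mathbb Z^3$, and hence hold in general:
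$$Q(\Theta^{-1}\x)=y^2-y\Tr x+\Tr x^\#=Q(\Lambda^{-1}\x),\qquad Q(\Theta^{-1}\Lambda^*\x)=Q(\x),\qquad\Theta^{-1}\Lambda^*=-(\Lambda^*)^{-1}\Lambda .$$
By Weil's formula for the Fourier transform of $\psi\circ Q$, the kernel of $\omega u(1)\omega$ is
$$\gamma^3\psi\big(-Q(\Theta^{-1}(\x+\Lambda^*\x'))\big)=\gamma^{-1}\psi\big(-Q(\Lambda^{-1}\x)+\langle\Lambda^{-1}\x,\Lambda\x'\rangle-Q(\x')\big).$$
The right side is the kernel of $u(-1)\omega^{-1}u(-1)$.

Define $\pi_A$ on the open cell $\mathcal U=B_A\omega U_A$ as the product of the three operators. Conjugating the last relation by $m(b)$, $b\in A^\times$, we see that $\pi_A(gg')=\pi_A(g)\pi_A(g')$ whenever $g,g',gg'\in\mathcal U$. As $F$ is infinite, finitely many translates of $\mathcal U=\mathcal U^{-1}$ always meet. So these relations present $G_A$ \cite[no.~42, Lemme 6]{We}, and $\pi_A$ extends to a representation. Smoothness follows from the Iwahori factorization, and unitarity is visible on the generators.
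\end{proof}

\begin{proof}[Proof of Lemma \ref{split}]
By (\ref{fu}), $p(f)$ transforms on the left by $\psi$. Formula (\ref{pT}) is a case of (\ref{fh}). With the Iwasawa decomposition, it shows that $p(f)$ has compact support modulo $U$.

Write $x=(x_1,s)\in F\times E$. The form $Q=\N_{E/F}(y+s)+x_1(y+\Tr_{E/F}s)$ is the sum of a hyperbolic plane and $\N_{E/F}$, so $\gamma$ is the Weil index of $\psi\circ\N_{E/F}$. Let $\varrho$ be the following action of $\SL_2(F)$ on $\Omega$: right translation on the row vector $(y,x_1)$, tensored with the Weil representation of $(\N_{E/F},\psi^t)$ in the variable $s$ \cite[Proposition 1.3]{JL}. Then $\varrho(u(b))=\pi_A(u((b,0)))$. Moreover $\pi_A(\omega)=\varrho(\omega)\mathcal F$, where
$$(\mathcal Ff)(t,y,x_1,s)=|t|\int f(t,y',x_1',-\bar s)\,\psi\big(t(yx_1'-x_1y')\big)\,dy'dx_1' .$$
The operator $\mathcal F$ commutes with $\varrho$. So $\varrho$ and $\pi_A$ agree on both unipotent subgroups of the first factor, hence on its $\SL_2(F)$. It follows that
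$$p(f)(\omega^{-1})=\gamma^{-1}\int_Ef(1,1,(0,s))\,\psi(-\Tr_{E/F}s)\,ds=\int_E\tilde f(1,(0,s))\,\psi(-\Tr_{E/F}s)\,ds .$$
Replace $f$ by $\tau u(b)f$ and integrate against $\psi(-b)$. We get $O_{p(f)}=O_f$.
\end{proof}

\section*{Appendix 2}

We prove Lemma \ref{gauss}. Put $D=\alpha\delta$. The integrals $O_{\phi_\mu}$ and $O_{f_\mu}$ vanish unless $D\in\oo^\times$ and $\alpha\in\p$. Fix such an $\alpha$, and let $\p^n$ be the conductor of $\psi'(x)=\psi(-x/\alpha)$. Substitute $x=\alpha b$, and use $\omega^{-1}\tau u(b)=u(-D/(\alpha x))\left(\begin{smallmatrix}D/x&0\\\alpha&x\end{smallmatrix}\right)$. This gives
\begin{align*}
O_{\phi_\mu}&=|\alpha|^{-1}\int_{\oo^\times}\mu(x)\,\psi'(x+D/x)\,dx,\\
O_{f_\mu}&=\gamma^{-1}\eta(\alpha)|\alpha|^{-2}\int_{\oo_A^\times}\mu(\N x/D)\,\psi'(\Tr x-\N x/D)\,dx .
\end{align*}
For a character $\chi$ of $\oo^\times$, put $g(\chi)=\int_{\oo^\times}\chi(x)\psi'(x)dx$ and $g_A(\chi)=\int_{\oo_A^\times}\chi(\N x)\psi'(\Tr x)dx$. The Mellin transforms in $D$ are
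\begin{equation}\tag{$*$}
\int_{\oo^\times}O_{\phi_\mu}\,\chi(D)\,dD=\frac{g(\chi)g(\chi\mu)}{|\alpha|},\qquad\int_{\oo^\times}O_{f_\mu}\,\chi(D)\,dD=\frac{\eta(\alpha)\,g_A(\chi)\,\overline{g(\chi\mu^{-1})}}{\gamma\,|\alpha|^2}.
\end{equation}
For $n\ge2$ we have $g(\chi)=0$ unless $\chi$ has conductor $\p^n$. If $\chi$ has conductor $\p^n$ with $n\ge1$, then $g(\chi)=|\alpha|^{1/2}\varepsilon(\chi^{-1},\psi')$. Here $\varepsilon$ is the root number, and characters are extended unitarily to $F^\times$. Such a $\chi$ satisfies $\chi(1+x)=\psi'(-c_\chi x)$ for $x$ of valuation at least $n/2$, with $c_\chi\in\oo^\times$. For $n\geq 2$ every unit occurs as a $c_\chi$.

\smallskip
(1) For $n$ large we have $g(\chi\mu)=\mu(c_\chi)g(\chi)$. If $\sum a_\mu O_{\phi_\mu}$ vanishes for small $\alpha$, then ($*$) shows that $\sum a_\mu\mu$ vanishes on $\oo^\times$. So all $a_\mu$ are zero.

\smallskip
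(2) Let $n$ be large. The transforms of $O_{f_\mu}$ and $O_{\phi_{\mu\eta}}$ both vanish unless $\chi$ has conductor $\p^n$, so assume it does. Extend the valuation of $F$ to $A$. For $x\in A$ of valuation at least $n/2$, we have $\chi(\N(1+x))=\psi'(-c_\chi\Tr x)$. So $\chi\circ\N$ and $\psi'\circ\Tr$ have the same conductor, and
$$g_A(\chi)=|\alpha|^{3/2}\varepsilon(\chi^{-1}\circ\N,\psi'\circ\Tr)=|\alpha|^{3/2}\lambda(A/F,\psi')^{-1}\varepsilon(\chi^{-1}\otimes\Ind_A^F1,\psi').$$
Here $\lambda$ is the Langlands constant. Since $\det\Ind_A^F1=\eta$, we have $\lambda(A/F,\psi')=\eta(-\alpha)\lambda(A/F,\psi)$. By ($*$), the transform of $O_{f_\mu}$ divided by that of $O_{\phi_{\mu\eta}}$ is
$$\kappa\cdot\frac{\varepsilon(\chi^{-1}\otimes\Ind_A^F1,\psi')}{\varepsilon\big(\chi^{-1}\otimes(1\oplus\mu\oplus\mu^{-1}\eta),\psi'\big)},\qquad\kappa=\frac{\eta(-1)}{\gamma\,\lambda(A/F,\psi)}.$$
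After a sufficiently ramified twist, the root number of a representation depends only on its dimension and determinant \cite[4.16]{De}. So the fraction equals $1$.

\smallskip
(3) Now $\eta=1$, $\gamma=\kappa=1$, and $\Ind_A^F1=1\oplus\xi\oplus\xi^{-1}$ with $\xi$ unramified. Composition with $\N$ preserves conductor exponents. The identity $\varepsilon(\chi\mu)\varepsilon(\chi\mu^{-1})=\varepsilon(\chi)^2$ holds when the conductor exponent of $\mu$ is at most half that of $\chi$ \cite[\S23]{BH2}. So if $\mu$ is trivial on $1+\p$, the calculation in (2) is valid for all $n\ge2$. If $\psi$ has conductor $\p$, this covers every $\alpha\in\p$, and we get the second assertion.

Let $\psi$ have conductor $\oo$. Both $O_{f^\circ}$ and $O_{\phi^\circ}$ vanish unless $D\in\oo^\times$ and $\alpha\in\oo$. Both equal $1$ if $\alpha$ is a unit. For $\alpha\in\p$ we have $O_{\phi^\circ}=O_{\phi_1}$, and $O_{f^\circ}$ is the sum of $O_{f_1}$ and the same integral over $\varpi\oo_A$. If $n\ge2$, translation by $\varpi^{n-1}\oo_A$ shows that this last integral is zero, and we are done.

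If $n=1$, the extra term is the constant $q^{-1}$. For $\chi\neq1$ the two transforms agree: by the calculation in (2) if $\chi$ has conductor $\p$, and because both vanish otherwise. For $\chi=1$ we have $g(1)=-q^{-1}$ and $g_A(1)=-q^{-3}$. The transforms of $O_{f^\circ}$ and $O_{\phi^\circ}$ are then $q^{-2}+q^{-1}(1-q^{-1})$ and $q^{-1}$, which are equal. \qed

\end{document}
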